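\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Linear Discriminant Analysis in High Dimensions\\ with Log-Concave Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear discriminant analysis when the two classes are translates of an arbitrary unknown log-concave distribution. Fisher's direction can then be far from optimal, and the best linear score solves a nonconvex problem. We prove that, when scores are compared by the area under the ROC curve (AUC), this problem is as easy as the Gaussian one. The population AUC has a unique maximizing direction, no other stationary direction except its opposite, and dimension-free curvature. We propose TAPIR (Thresholded Ascent on PaIrwise Ranks), which takes only the data as input, runs in nearly linear time, and attains the Gaussian minimax rate $s\log p/n$ for the excess AUC loss whenever the optimal AUC is bounded away from $1/2$ and $1$. For the misclassification rate we show that no method can retain this rate, but that the best linear classifier can still be learned in polynomial time if the noise is symmetric.
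\end{abstract}

\section{Introduction}

Suppose we observe $n$ independent samples from each of two classes,
\begin{equation}\label{model}
X_i^{(\ell)}=\mu^{(\ell)}+W_i^{(\ell)}\in\RR^p,\qquad \ell=0,1,
\end{equation}
where the noise vectors share one distribution with mean zero and covariance $\Sigma$. Put $\mu_d=\mu^{(1)}-\mu^{(0)}$. For Gaussian noise, Fisher's direction $\Sigma^{-1}\mu_d$ minimizes the misclassification rate and maximizes the AUC (Su and Liu, 1993). When $p\gg n$, a linear score can be learned only under structural conditions such as sparsity. Earlier work on this task follows two lines.

The first line estimates Fisher's direction by convex programming (Cai and Liu, 2011; Fan, Feng and Tong, 2012; Mai, Zou and Yuan, 2012). Cai and Zhang (2019) obtained the minimax rate, of order $s\log p/n$ in excess risk for $s$-sparse directions. Fang, Mei, Shi, Xu and Zhao (2023) attained it with PANDA, a single cone program whose tuning involves no unknown quantity. These methods aim at the right target for Gaussian or elliptical noise. For other noise they need not, whatever the sample size.

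The second line optimizes the criterion of interest directly. Maximizing the empirical AUC is a standard way to combine biomarkers (Ma and Huang, 2005; Pepe, Cai and Longton, 2006), and is a case of maximum rank correlation estimation (Han, 1987; Sherman, 1993). Cl\'emen\c{c}on, Lugosi and Vayatis (2008) proved fast rates for the global maximizer under a low-noise condition. Computing that maximizer is NP-hard in general (Zhou and Skiena, 2023). High-dimensional guarantees for smoothed objectives of this type concern particular local solutions (Han, Ji, Ji and Wang, 2017), or assume restricted strong convexity (Feng, Ning and Zhao, 2022).

We ask whether the guarantees of the first line can be had for the target of the second. We show that they can for every log-concave noise distribution. The noise may be skewed, bounded or nonsmooth, and its coordinates may be dependent. Our results are as follows.
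\begin{enumerate}
\item The AUC has no spurious stationary points and has quadratic growth, with constants that do not depend on the dimension or on the shape of the noise (Theorem~\ref{thm:land}).
\item A nearly linear time method without tuning parameters attains the rate $s\log(pn)/n$, and adapts to approximate sparsity (Theorem~\ref{thm:rate}). Already for Gaussian noise the rate cannot be improved beyond the form of the logarithm (Theorem~\ref{thm:lower}).
\item For the misclassification rate, no method beats $n^{-1/2}$, even when $p=2$. For symmetric noise, a polynomial-time method attains $(s\log^3(pn)/n)^{2/5}$ (Theorem~\ref{thm:error}).
\end{enumerate}

Our starting point is the convexity of floating bodies of symmetric log-concave measures (Meyer and Reisner, 1991; Lagoa, Li and Sznaier, 2005; Bobkov, 2010). It applies to the AUC because the difference of two noise vectors is always symmetric. That convexity is not strict in general, so it does not give a fast rate. The main new step is to prove that it is uniformly strict for differences of independent copies.

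\medskip
\noindent\textbf{Paper Organization.} Section~\ref{sec:back} sets up the problem and Section~\ref{sec:method} defines the method. Section~\ref{sec:theory} states its guarantees, and Section~\ref{sec:ext} treats the misclassification rate. Section~\ref{sec:proofs} proves the theorems and Section~\ref{sec:disc} concludes. Lemmas are proved in the appendix.

\medskip
\noindent\textbf{Notations.} We write $\norm{v}_\Sigma=(v^\top\Sigma v)^{1/2}$, and $\theta(v,v')\in[0,\pi]$ for the angle in the associated inner product. The Euclidean norm is $\norm{\cdot}_2$, or $|\cdot|$ in the plane, and unit vectors are Euclidean unless stated otherwise. A density is isotropic if it has mean zero and identity covariance. Positive constants $c,C$ may change from line to line, and depend only on the numbers $a$ and $M$ in Assumptions~\ref{as:sep} and~\ref{as:eig}.

\section{Background}\label{sec:back}

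\subsection{Problem Setup}

Throughout, $p\ge2$ and the noise $W$ in \eqref{model} has a log-concave density. Let $D=X^{(1)}-X^{(0)}$ be the difference of independent draws from the two classes. The AUC loss of $\beta\ne0$ is
\[
\cL(\beta)=1-\mathrm{AUC}(\beta)=\PP(\beta^\top D\le0).
\]
It is scale invariant and continuous. Let $\beta^*$ be a unit minimizer and put $\cL^*=\cL(\beta^*)$.

To see that Fisher's direction can fail, let $W_1$ be uniform on $[-\sqrt3,\sqrt3]$, let $W_2\sim N(0,1)$ be independent of it, and let $\mu_d=(2\sqrt3-\epsilon,1)$. The first coordinate alone has loss $\epsilon^2/24$. The loss of Fisher's direction stays bounded away from zero as $\epsilon\to0$.

\subsection{Log-Concave Densities and Floating Bodies}

We use three known facts.
\begin{enumerate}
\item[(F1)] Integrating a log-concave function over some of its variables gives a log-concave function (Pr\'ekopa, 1973).
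\item[(F2)] Every isotropic log-concave density on $\RR$ or $\RR^2$ is at most $Ce^{-c|x|}$, with absolute constants (see Kim and Samworth, 2016).
\item[(F3)] If $V$ has a positive, even, log-concave density and $0<\alpha<1/2$, then the upper $\alpha$-quantile of $\beta^\top V$ is a convex function of $\beta$ (Meyer and Reisner, 1991, for convex bodies; Lagoa et al., 2005; Bobkov, 2010).
\end{enumerate}
An even log-concave density on $\RR$ is nonincreasing on $[0,\infty)$. With (F2), this gives one more fact.
\begin{enumerate}
\item[(F4)] If $Z$ is symmetric and log-concave, its variance lies in $[c,C]$, and $\PP(Z\ge|t|)\ge c$, then its density at $t$ is bounded below by a constant.
\end{enumerate}

The convexity in (F3) can be flat. If $V$ is uniform on $[-1,1]^2$ and $\nu=(1/2,0)$, then $\PP\{\beta^\top(\nu+V)\le0\}=1/4$ for all $\beta=(1,u)$ with $|u|\le1/2$.

\section{The TAPIR Method}\label{sec:method}

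The direction of steepest ascent of the AUC is
\[
\gamma(\beta)=\lim_{h\downarrow0}\frac1{2h}\EE\big[D\,\one\{|\beta^\top D|\le h\}\big].
\]
It is proportional to the mean difference among the pairs that $\beta$ ties. Note that $\beta^\top\gamma(\beta)=0$ and $\gamma(-\beta)=\gamma(\beta)$. Existence of the limit is shown in Section~\ref{sec:p1}.

A \emph{block of size $b$} consists of $b$ observations from each class. With $D_{ii'}=X_i^{(1)}-X_{i'}^{(0)}$, a block gives the statistics
\begin{equation}\label{block}
\tilde\mu_d=\frac1{b^2}\sum_{i,i'}D_{ii'},\qquad
\tilde\gamma(\beta)=\frac1{2b}\sum_{i,i'}D_{ii'}\one\{|\beta^\top D_{ii'}|\le1/b\},\qquad
\tilde\cL(\beta)=\frac1{b^2}\sum_{i,i'}\one\{\beta^\top D_{ii'}\le0\}.
\end{equation}
The narrow window in $\tilde\gamma$ does not inflate the variance, because each observation is compared with the whole opposite class. The same effect makes rank correlation estimators root-$n$ consistent (Sherman, 1993).

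Let $B$ be the smallest odd integer above $64\log(pn)$, and assume $m=\lfloor n/(4B)\rfloor\ge1$. A \emph{batch of size $b$} is a set of $B$ disjoint blocks of size $b$. Write $\hat\mu_d$, $\hat\gamma(\beta)$ and $\hat d(\beta,\beta')$ for the coordinatewise medians over a batch of $\tilde\mu_d$, $\tilde\gamma(\beta)$ and $\tilde\cL(\beta)-\tilde\cL(\beta')$. Let $\mathcal S_\tau(z)$ be obtained by soft thresholding each coordinate of $z$ at level $\tau$ and rescaling to unit length. If the thresholded vector is zero, take any fixed unit vector.

\medskip
\noindent\textbf{TAPIR.}
\begin{enumerate}
\item Set aside one batch of size $m$.
\item For each pair of powers of two with $1\le K\le m$ and $1\le T\le\sqrt m$, run the following on the remaining data.
\begin{enumerate}
\item From a batch of size $m$, compute $\beta_0=\mathcal S_{1/\sqrt m}(\hat\mu_d/K)$.
\item For $k=1,\dots,T$, take a batch of size $m_k=\lfloor m/(T-k+1)^2\rfloor$ not yet used in this run, and compute
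\[
\beta_k=\mathcal S_{1/\sqrt{m_k}}\big(\beta_{k-1}+\hat\gamma(\beta_{k-1})/K\big).
\]
\item Keep $\beta_T$ as a candidate.
\end{enumerate}
\item Using the batch from Step 1, output the candidate $\hat\beta$ that minimizes $\max_{\beta'}\hat d(\hat\beta,\beta')$, where $\beta'$ ranges over the candidates.
\end{enumerate}

Since $\sum_km_k\le2m$, at most $4Bm\le n$ observations per class are needed. After sorting the scores, the statistics \eqref{block} cost $O(b(p+\log b))$ operations. The total cost is therefore $np$ up to logarithmic factors. Step 3 is a median-of-means tournament in the style of Lugosi and Mendelson (2020).

\section{Statistical Properties}\label{sec:theory}

\begin{assumption}\label{as:sep}
For some $a>0$, $a\le\cL^*\le1/2-a$.
\end{assumption}

\begin{assumption}\label{as:eig}
For some $M\ge1$, all eigenvalues of $\Sigma$ lie in $[1/M,M]$.
\end{assumption}

Assumption~\ref{as:sep} says that the best linear score is neither useless nor perfect. Assumption~\ref{as:eig} is the one used in the Gaussian theory. Our first result is affine invariant and needs only the former.

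\begin{theorem}[Landscape]\label{thm:land}
Under Assumption~\ref{as:sep}, the minimizer $\beta^*$ is unique. There are $c,C>0$, depending only on $a$, such that for every $\beta\ne0$, with $\theta=\theta(\beta,\beta^*)$,
\begin{align}
\frac{\norm{\beta}_\Sigma}{\norm{\beta^*}_\Sigma}\,\beta^{*\top}\gamma(\beta)&\ge c\sin^2\theta,\label{align}\\
c\,\theta^2\le\cL(\beta)-\cL^*&\le C\theta^2,\label{growth}\\
\norm{\beta}_\Sigma\norm{\gamma(\beta)}_{\Sigma^{-1}}&\le C\sin\theta.\label{smooth}
\end{align}
\end{theorem}

Thus the ascent direction is positively correlated with $\beta^*$ at every $\beta$ not parallel to $\beta^*$. The curvature conditions that earlier analyses assume are consequences of the model.

To state the rate, let $\Psi(\tau)^2=\sum_{j=1}^p\min\{(\beta_j^*)^2,\tau^2\}$, the ideal risk of Donoho and Johnstone (1994).

\begin{theorem}[Estimation and Excess AUC Loss]\label{thm:rate}
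Under Assumptions~\ref{as:sep} and~\ref{as:eig}, with probability at least $1-(pn)^{-1}$, TAPIR satisfies
\[
\cL(\hat\beta)-\cL^*+\norm{\hat\beta-\beta^*}_2^2\le C\,\Psi\Big(\sqrt{\log(pn)/n}\Big)^2 .
\]
The right side is at most $Cs\log(pn)/n$ if $\beta^*$ has $s$ nonzero entries. It is at most $CR\{\log(pn)/n\}^{1-q/2}$ if $\sum_j|\beta_j^*|^q\le R$ for some $0<q\le2$.
\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $2\le s\le p/16$ and $n\ge s\log(p/s)$. For every estimator $\hat\beta$, there is a model with $W\sim N(0,I_p)$, $\cL^*=1/4$ and $s$-sparse $\beta^*$ in which
\[
\EE\,\cL(\hat\beta)-\cL^*\ge c\,s\log(p/s)/n .
\]
\end{theorem}

\begin{remark}
The two bounds match when $s\le p^{1-\epsilon}$ and $n\le p^{1/\epsilon}$ for a fixed $\epsilon>0$. Passing from Gaussian noise to all log-concave noise then costs only a constant factor. For Gaussian noise $\beta^*$ is Fisher's direction, and Theorem~\ref{thm:rate} gives the same $\ell_2$ rate as PANDA for that direction.
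\end{remark}

\section{Extension to the Misclassification Rate}\label{sec:ext}

In this section $W$ is symmetric about zero and the classes have equal prior weights. Let $\mu_m=(\mu^{(0)}+\mu^{(1)})/2$. The rule $\one\{\beta^\top(z-\mu_m)>0\}$ has error
\[
\cR(\beta)=\PP(\beta^\top W\ge\beta^\top\mu_d/2).
\]
If $\beta^\top\mu_d\ge0$, symmetry and unimodality make this threshold optimal. If $\beta^\top\mu_d\le0$, every threshold has error at least $1/2$. Hence $\cR^*=\min_\beta\cR(\beta)$ is the least error of any halfspace.

\begin{theorem}[Misclassification Rate]\label{thm:error}
Consider the models that satisfy Assumption~\ref{as:eig} and $a\le\cR^*\le1/2-a$, and in which $\cR^*$ is attained at a unit vector $\beta^\dagger$ with $\norm{\beta^\dagger}_1\le\rho$.
\begin{enumerate}
\item[(a)] Given $a$, $M$ and $\rho$, a randomized polynomial-time algorithm returns a halfspace whose expected error is at most $\cR^*+C\{\rho^2\log^3(pn)/n\}^{2/5}$.
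\item[(b)] Let $p=2$, $a=1/8$, $M=1$ and $\rho=\sqrt2$. Every procedure that returns a halfspace has expected error at least $\cR^*+cn^{-1/2}$ in some such model.
\end{enumerate}
\end{theorem}

For $s$-sparse $\beta^\dagger$ one can take $\rho=\sqrt s$. Part (a) competes with the best halfspace to accuracy $\epsilon$ in time polynomial in $1/\epsilon$. For arbitrary labels this is cryptographically hard, even with Gaussian features (Diakonikolas, Kane and Ren, 2023). Part (b) shows that the fast rate of Theorem~\ref{thm:rate} is special to the AUC.

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:land}}\label{sec:p1}

In this subsection the constants do not depend on $M$. Let $\Delta=\norm{\mu_d}_{\Sigma^{-1}}$. Chebyshev's inequality gives $a\le\cL(\Sigma^{-1}\mu_d)\le2/\Delta^2$, so $\Delta^2\le2/a$.

\medskip
\noindent\textbf{Reduction to the plane.} Let $v_1,v_2$ be $\Sigma$-orthonormal. By (F1), $(v_1^\top W,v_2^\top W)$ has an isotropic log-concave density $\phi$. Thus $(v_1^\top D,v_2^\top D)=\nu+V$, where $|\nu|\le\sqrt{2/a}$ and $V$ has the even log-concave density
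\begin{equation}\label{auto}
f(x)=\int\phi(y+x)\phi(y)\,dy .
\end{equation}
The next three lemmas hold for every $f$ of this form. The first says that $f$ is regular and strictly peaked.

\begin{lemma}\label{lem:reg}
The function $f$ is Lipschitz. With absolute constants, $f(x)+|\nabla f(x)|\le Ce^{-c|x|}$ almost everywhere, and $f(x)\le f(0)-c\min(|x|,1)^2$ everywhere.
\end{lemma}

Write points of the plane as $(z,u)$, and define
\[
f_1(z)=\int f(z,u)\,du,\qquad S(z)=\min_b\int(u-b)^2f(z,u)\,du .
\]
The function $S$ is even. It governs the curvature of the loss, and the strict peak of $f$ forces it to decrease.

\begin{lemma}\label{lem:sec}
On the interval where $f_1>0$, the function $\log S$ is concave, and $S(0)-S(t)\ge c\min(|t|,1)^8$ with an absolute constant $c$.
\end{lemma}

Put $e_\theta=(\cos\theta,\sin\theta)$, $e_\theta^\perp=(-\sin\theta,\cos\theta)$ and $g(\theta)=\PP\{e_\theta^\top(\nu+V)\le0\}$.

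\begin{lemma}\label{lem:plane}
Let $|\nu|\le\sqrt{2/a}$. Then $g'(\theta)=\int_\RR rf(\nu+re_\theta^\perp)\,dr$, and $g'$ is $C$-Lipschitz. If also $a\le\min g\le1/2-a$, then $g$ has a unique minimizer $\theta_0$ modulo $2\pi$, and
\[
g'(\theta_0+\omega)\ge c\sin\omega\qquad\text{for }0\le\omega\le\pi .
\]
\end{lemma}

We have $g(\theta)=\cL(v_1\cos\theta+v_2\sin\theta)$. By Lemma~\ref{lem:reg} and the evenness of $f$, the limit defining $v_2^\top\gamma(v_1)$ exists, and
\begin{equation}\label{deriv}
v_2^\top\gamma(v_1)=\int rf\big((0,r)-\nu\big)\,dr=-g'(0).
\end{equation}
Since $v_2$ is arbitrary and $v_1^\top\gamma(v_1)=0$, the vector $\gamma(v_1)$ is well defined.

\medskip
\noindent\textbf{Proof of \eqref{align} and \eqref{growth}.} By homogeneity, rescale $\beta$ and $\beta^*$ to have $\Sigma$-norm one. Take $v_1=\beta^*$ and choose $v_2$ so that $\beta=v_1\cos\theta+v_2\sin\theta$. Then $\min g=g(0)=\cL^*$, so Lemma~\ref{lem:plane} applies with $\theta_0=0$. With $\beta^\perp=-v_1\sin\theta+v_2\cos\theta$, we have $\beta^*=\beta\cos\theta-\beta^\perp\sin\theta$. Applying \eqref{deriv} to the pair $(\beta,\beta^\perp)$ gives
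\[
\beta^{*\top}\gamma(\beta)=g'(\theta)\sin\theta\ge c\sin^2\theta .
\]
Integrating $c\sin\omega\le g'(\omega)\le C\omega$ over $[0,\theta]$ gives \eqref{growth}, and with it uniqueness.

\medskip
\noindent\textbf{Proof of \eqref{smooth}.} Suppose $\gamma(\beta)\neq0$. Now take $v_1=\beta$ and $v_2\propto\Sigma^{-1}\gamma(\beta)$, which is $\Sigma$-orthogonal to $\beta$. By \eqref{deriv}, $|g'(0)|=\norm{\gamma(\beta)}_{\Sigma^{-1}}$. For all real $\omega$ we have $\cL^*\le g(\omega)\le g(0)+g'(0)\omega+C\omega^2$. Minimizing over $\omega$ gives $g'(0)^2\le C\{\cL(\beta)-\cL^*\}\le C\theta^2$. The same bound for $-\beta$ has $\pi-\theta$ in place of $\theta$. Together they give \eqref{smooth}.\qed

\subsection{Proof of Theorem~\ref{thm:rate}}

Let $\beta$ be a unit vector at Euclidean angle $\vartheta$ from $\beta^*$. Since $\sin\theta(\beta,\beta^*)=\min_t\norm{\beta-t\beta^*}_\Sigma/\norm{\beta}_\Sigma$, this sine is within a factor $M$ of $\sin\vartheta$. Also, $\theta(\beta,\beta^*)$ is within a constant factor of $\norm{\beta-\beta^*}_2$. Theorem~\ref{thm:land} therefore gives constants $c_1\le1\le C_1$ with
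\begin{equation}\label{euclid}
\beta^{*\top}\gamma(\beta)\ge c_1\sin^2\vartheta,\qquad\norm{\gamma(\beta)}_2\le C_1\sin\vartheta,
\end{equation}
and also
\begin{equation}\label{equiv}
c\norm{\beta-\beta^*}_2^2\le\cL(\beta)-\cL^*\le C\norm{\beta-\beta^*}_2^2 .
\end{equation}

We need one probabilistic lemma and one deterministic lemma.

\begin{lemma}\label{lem:var}
For fixed unit vectors $\beta,\beta'$, a block of size $b$ satisfies
\[
\max_j\EE\{\tilde\gamma_j(\beta)-\gamma_j(\beta)\}^2\le\frac Cb,\qquad
\mathrm{Var}\{\tilde\cL(\beta)-\tilde\cL(\beta')\}\le\frac{C\theta(\beta,\beta')^2}{b}+\frac1{b^2}.
\]
\end{lemma}

\begin{lemma}\label{lem:thr}
Let $z$ make an acute angle $\vartheta'$ with $\beta^*$. Suppose $\norm{z}_2\ge\lambda_0$ for some $\lambda_0\in(0,1]$, and $\norm{\hat z-z}_\infty\le\tau$. If $y=\sin\vartheta'+2\Psi(\tau)/\lambda_0<1$, then $\mathcal S_\tau(\hat z)$ makes an acute angle with $\beta^*$ whose sine is at most $y$.
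\end{lemma}

Put $\psi=\Psi(m^{-1/2})$. We have $\Psi(t\tau)\le t\Psi(\tau)$ for $t\ge1$, and $\psi\ge m^{-1/2}$ because $\norm{\beta^*}_2=1$. As $1/m\le C\log(pn)/n$, it suffices by \eqref{equiv} to prove $\cL(\hat\beta)-\cL^*\le C\psi^2$. We may assume that $\psi$ is below a small constant, since otherwise this is trivial.

\medskip
\noindent\textbf{The good event.} By Markov's inequality, a block statistic misses its target by more than twice its root mean squared error with probability at most $1/4$. By Hoeffding's inequality, the median does so with probability at most $e^{-B/8}\le(pn)^{-8}$. Each batch is independent of the vectors at which it is evaluated, so this bound applies conditionally. One run and the tournament involve at most $3pn^2$ medians. Hence, with probability at least $1-(pn)^{-1}$,
\[
\norm{\hat\mu_d-\mu_d}_\infty\le C_2m^{-1/2},\qquad\norm{\hat\gamma(\beta_{k-1})-\gamma(\beta_{k-1})}_\infty\le C_2m_k^{-1/2}\quad(k\le T)
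\]
in the run chosen below, and for all candidates $\beta,\beta'$,
\begin{equation}\label{tour}
|\hat d(\beta,\beta')-\cL(\beta)+\cL(\beta')|\le C\theta(\beta,\beta')m^{-1/2}+C/m .
\end{equation}
We work on this event.

\medskip
\noindent\textbf{Initialization.} The density of $\beta^{*\top}D$ is bounded, and $\cL^*\le1/2-a$, so $\mu_d^\top\beta^*\ge c$. Also $\norm{\mu_d}_2\le\sqrt M\Delta\le C$. Thus the cosine of the angle between $\mu_d$ and $\beta^*$ is at least $2x_0$ for a constant $x_0>0$. Put $\bar y=(1-x_0^2)^{1/2}$.

Let $K$ be the smallest power of two exceeding $\max\{C_2,C_1^2/(c_1x_0)\}$, and put $\kappa=c_1x_0/(2K)$. Let $T$ be the smallest power of two exceeding $\kappa^{-1}\log(1/\psi)$. For small $\psi$ we have $K\le m$, $T\le1/\psi\le\sqrt m$ and $3T\psi\le\kappa\bar y$. In particular, TAPIR tries this pair.

Let $y_k$ be the sine of the Euclidean angle between $\beta_k$ and $\beta^*$. By Lemma~\ref{lem:thr} with $z=\mu_d/K$, the initial angle is acute and
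\[
y_0\le(1-4x_0^2)^{1/2}+CK\psi\le\bar y .
\]

\medskip
\noindent\textbf{Contraction.} Suppose the angle of $\beta=\beta_{k-1}$ is acute, with sine $y\le\bar y$ and hence cosine $x\ge x_0$. Let $z=\beta+\gamma(\beta)/K$. Since $\gamma(\beta)\perp\beta$, \eqref{euclid} gives
\[
1\le\norm{z}_2^2\le1+C_1^2y^2/K^2,\qquad\beta^{*\top}z\ge x+c_1y^2/K .
\]
So the angle $\vartheta'$ of $z$ is acute, and
\[
\sin^2\vartheta'\le\norm{z}_2^2-(\beta^{*\top}z)^2\le y^2\Big(1+\frac{C_1^2}{K^2}-\frac{2c_1x_0}K\Big)\le(1-2\kappa)y^2 .
\]
With $i=T-k+1$ we have $m_k\ge m/(2i^2)$, so $2\Psi(m_k^{-1/2})\le3i\psi$. Lemma~\ref{lem:thr} now gives
\[
y_k\le(1-\kappa)y_{k-1}+3i\psi\le\bar y,
\]
and the angle remains acute. By induction,
\[
y_T\le(1-\kappa)^T+3\psi\sum_{i\ge1}i(1-\kappa)^{i-1}\le(1+3\kappa^{-2})\psi .
\]
By \eqref{equiv}, the candidate $\beta^\circ=\beta_T$ has excess loss at most $C\psi^2$.

\medskip
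\noindent\textbf{Selection.} Write $E(\beta)=\cL(\beta)-\cL^*$. By \eqref{growth}, $\theta(\beta,\beta')^2\le C\{E(\beta)+E(\beta')\}$. The right side of \eqref{tour} is therefore at most $\frac12\{E(\beta)+E(\beta')\}+C/m$. The definition of $\hat\beta$ gives
\[
\tfrac12E(\hat\beta)-\tfrac32E(\beta^\circ)-C/m\le\hat d(\hat\beta,\beta^\circ)\le\max_{\beta'}\hat d(\beta^\circ,\beta')\le\tfrac32E(\beta^\circ)+C/m .
\]
As $1/m\le\psi^2$, we obtain $E(\hat\beta)\le C\psi^2$. The last two claims of the theorem follow by counting nonzero entries and from $\min(t^2,\tau^2)\le|t|^q\tau^{2-q}$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

The argument is the standard one. Choose $\Delta_0$ so that $\PP\{N(\Delta_0,2)\le0\}=1/4$. The sparse Varshamov--Gilbert bound (Raskutti, Wainwright and Yu, 2011) gives a set of $(s-1)$-sparse unit vectors $\omega\in\RR^{p-1}$ with pairwise distances at least $c$ and log-cardinality at least $cs\log(p/s)$. Let
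\[
\mu^{(0)}=0,\qquad\mu^{(1)}=\Delta_0\big(\sqrt{1-\delta^2},\ \delta\omega\big).
\]
Then $\beta^*=\mu^{(1)}/\Delta_0$, and the pairwise Kullback--Leibler divergences are at most $Cn\delta^2$. Take $\delta^2=c's\log(p/s)/n$ with $c'$ small. Fano's inequality (Tsybakov, 2009) gives $\EE\norm{\hat\beta-\beta^*}_2^2\ge c\delta^2$ in one of these models, for any unit-length estimator. Now apply \eqref{equiv}.\qed

\subsection{Proof of Theorem~\ref{thm:error}}

\noindent\textbf{Part (a): the surrogate.} Put $h=\{\rho^2\log^3(pn)/n\}^{1/5}$. We may assume that $h$ is below a small constant. As before, $\norm{\mu_d}_2\le C$ and $\mu_d^\top\beta^\dagger\ge3c_0$, for a constant $c_0$ determined by $a$ and $M$.

From half of the data, compute median-of-means estimates $\hat\mu_m$ and $\hat\mu_d$. With probability at least $1-1/n$, both have sup-norm error at most $C\sqrt{\log(pn)/n}\le Ch^2/\rho$. We condition on this half and assume this event, whose complement contributes at most $1/n\le h^2$ to the error. Let
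\[
\cK=\{\beta:\ \norm{\beta}_2\le1,\ \norm{\beta}_1\le\rho,\ \beta^\top\hat\mu_d\ge2c_0\},\qquad\nu=\mu^{(1)}-\hat\mu_m .
\]
Then $\beta^\dagger\in\cK$, and every $\beta\in\cK$ satisfies $\beta^\top\mu_d>0$, $\beta^\top\nu>0$ and $\norm{\beta}_2\ge c$. Let $V=W+h\xi$, with $\xi\sim N(0,I_p)$ independent of $W$, and put
\[
G(\beta)=\PP(\beta^\top V\ge\beta^\top\nu).
\]

For $\beta\in\cK$, both $G(\beta)$ and the error of the rule $\one\{\beta^\top(z-\hat\mu_m)>0\}$ are within $Ch^2$ of $\cR(\beta)$. Indeed, $\beta^\top W$ has a bounded density, and replacing $\mu_m$ by $\hat\mu_m$ moves the threshold by at most $Ch^2$. By (F4), this density is also bounded below within a constant distance of $\beta^\top\mu_d/2$. Being log-concave, it is $C$-Lipschitz within half that distance. Taylor's formula then shows that adding the centered noise $h\beta^\top\xi$ changes the tail probability by at most $Ch^2$.

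\medskip
\noindent\textbf{Part (a): a gradient inequality.} Fix $\beta\in\cK$ and let $\alpha=G(\beta)\in[a/2,1/2)$. Let $Q(v)$ be the upper $\alpha$-quantile of $v^\top V$, so that $Q(\beta)=\beta^\top\nu$. Implicit differentiation gives $\nabla G(\beta)=d\,\{\nabla Q(\beta)-\nu\}$, where $d\in[c,C]$ is the density of $\beta^\top V$ at $\beta^\top\nu$. By (F3) and homogeneity, $\nabla Q(\beta)^\top\beta^\dagger\le Q(\beta^\dagger)$. Hence
\[
-\nabla G(\beta)^\top\beta^\dagger\ge d\,\{\nu^\top\beta^\dagger-Q(\beta^\dagger)\}=\frac d{d'}\{G(\beta)-G(\beta^\dagger)\}.
\]
Here $d'$ is the density of $V^\top\beta^\dagger$ at a point between $Q(\beta^\dagger)$ and $\nu^\top\beta^\dagger$, and $d'\in[c,C]$ by (F2) and (F4). Since $G$ is scale invariant, $\nabla G(\beta)^\top\beta=0$. Therefore
\begin{equation}\label{weak}
\nabla G(\beta)^\top(\beta-\beta^\dagger)\ge c\{\cR(\beta)-\cR^*\}-Ch^2 .
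\end{equation}

\medskip
\noindent\textbf{Part (a): the algorithm.} Let $\varphi$ be the standard normal density and $\bar\beta=\beta/\norm{\beta}_2$. For a fresh observation, put $Y=X^{(1)}-\hat\mu_m$. An unbiased estimate of $\nabla G(\beta)$ is
\[
\zeta=-\frac{\varphi(\bar\beta^\top Y/h)}{h\norm{\beta}_2}\,(Y-\bar\beta\bar\beta^\top Y).
\]
By (F2), $\norm{Y}_\infty\le C\log(pn)$ outside an event of probability $(pn)^{-4}$, and $\EE\norm{Y}_\infty^4\le Cp$. Also $\EE\,\varphi(\bar\beta^\top Y/h)^2\le Ch$. It follows that $\EE\norm{\zeta}_\infty^2\le C\log^2(pn)/h$.

Run stochastic mirror descent on $\cK$ in the $\ell_1$ geometry, for $N=\lfloor n/2\rfloor$ steps on the unused observations. Its regret bound (Nemirovski, Juditsky, Lan and Shapiro, 2009) requires only that $\cK$ be convex and that $\zeta$ be unbiased. It gives
\[
\frac1N\sum_{k=1}^N\EE\,\nabla G(\beta_k)^\top(\beta_k-\beta^\dagger)\le C\rho\sqrt{\frac{\log p}N\cdot\frac{\log^2(pn)}h}\le Ch^2 .
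\]
Return $\one\{\beta_k^\top(z-\hat\mu_m)>0\}$ for a uniformly random $k$. By \eqref{weak}, its expected error is at most $\cR^*+Ch^2$.

\medskip
\noindent\textbf{Part (b).} Let $W_1$ be uniform on $[-\sqrt3,\sqrt3]$. Let $W_2$ be independent of it, with density proportional to $\cos^2(\pi x/(2b))$ on $[-b,b]$, where $b$ is chosen to give unit variance. Consider the two models
\[
\mu^{(1)}=-\mu^{(0)}=(\sqrt3/2,\ \sigma\delta),\qquad\sigma=\pm1 .
\]
The square root of the density of $W_2$ is Lipschitz with compact support. So the squared Hellinger distance between the two sample distributions is at most $Cn\delta^2$. For $\delta=c'n^{-1/2}$ with $c'$ small, every test of $\sigma$ errs with probability at least $1/4$ in one of the models. Both models have $\cR^*\ge1/4-C\delta\ge1/8$, since the Bayes error at $\delta=0$ is $1/4$.

For $|u|$ below a constant, $\cR((1,u))=1/4-\sigma u\delta/(2\sqrt3)$. Hence $\cR^*\le1/4-c\delta$. On the other hand, a halfspace with $\sigma\beta_2\le0$ has error at least $1/4$. If $\beta_1\le0$, this holds because $\beta^\top\mu_d\le0$. If $\beta=(1,u)$, then
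\[
\cR(\beta)\ge\PP(W_1+uW_2\ge\sqrt3/2)\ge\PP(W_1\ge\sqrt3/2)=1/4
\]
by Anderson's (1955) inequality. Using the sign of $\beta_2$ as a test of $\sigma$ completes the proof.\qed

\section{Conclusion and Discussion}\label{sec:disc}

For the AUC, log-concavity can replace Gaussianity in sparse linear discriminant analysis, with the same minimax rate, nearly linear running time and no tuning by the user. The reason is that the difference of two independent copies of the noise has a symmetric and strictly peaked density.

Two questions remain open. First, we have not closed the gap between the exponents $2/5$ and $1/2$ in Theorem~\ref{thm:error}. Second, our constants depend on $a$, so we do not describe the regime of vanishing loss, which the Gaussian theory does cover. The results are theoretical, and we have not tested TAPIR numerically.

\appendix
\section{Proofs of the Lemmas}

We use one approximation twice. Let $\phi_\epsilon$ be the density of $(U+\epsilon\xi)/\sqrt{1+\epsilon^2}$, where $U\sim\phi$ and $\xi\sim N(0,I_2)$ are independent. It is smooth, isotropic and log-concave, and $\phi_\epsilon\to\phi$ in $L^2$. The corresponding functions $f_\epsilon$ in \eqref{auto} are continuously differentiable and converge uniformly to $f$.

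\subsection{Proof of Lemma~\ref{lem:reg}}

The bound on $f$ follows from (F2). For the gradient, we may assume by approximation that $\phi$ is smooth. On any segment $\phi$ is unimodal, so its variation there is at most twice its supremum. The integral of $|\partial_i\phi|$ over the unit square at $k\in\mathbb Z^2$ is therefore at most $Ce^{-c|k|}$. Hence
\[
|\partial_if(x)|\le\int|\partial_i\phi(y)|\,\phi(y-x)\,dy\le C\sum_ke^{-c|k|-c|k-x|}\le C'e^{-c|x|/2}.
\]

The disc of radius $2$ has $\phi$-mass at least $1/2$, so $f(0)=\norm{\phi}_{L^2}^2\ge1/(16\pi)$. Thus $f(y)\le f(0)/2$ whenever $|y|\ge R_0$, for an absolute constant $R_0$. Note that
\[
f(0)-f(x)=\tfrac12\norm{\phi-\phi(\cdot+x)}_{L^2}^2 .
\]
For $x\neq0$ and $N=\lceil R_0/|x|\rceil$, the triangle inequality gives
\[
N^2\{f(0)-f(x)\}\ge f(0)-f(Nx)\ge f(0)/2 .
\]
This proves the last claim.\qed

\subsection{Proof of Lemma~\ref{lem:sec}}

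Define $I_\pm(z,b)=\int(u-b)_\pm^2f(z,u)\,du$, so that $S(z)=\min_b\{I_+(z,b)+I_-(z,b)\}$. By (F1), each $I_\pm$ is jointly log-concave in $(z,b)$.

\medskip
\noindent\textbf{Concavity.} This step uses only log-concavity, and follows the device of cutting sections into half-lines used by Busemann and by Ball (1988). Fix $b$ and $z_0,z_1$ with $f_1(z_0),f_1(z_1)>0$, and let $\bar z=(z_0+z_1)/2$. Put $A_\pm=I_\pm(z_0,b+r)$ and $A'_\pm=I_\pm(z_1,b-r)$. The continuous function $A_+A'_--A_-A'_+$ tends to $\mp\infty$ as $r\to\pm\infty$. Choose $r$ at which it vanishes, so that $(A_+,A_-)$ and $(A'_+,A'_-)$ are proportional. Then
\[
I_+(\bar z,b)+I_-(\bar z,b)\ge\sqrt{A_+A'_+}+\sqrt{A_-A'_-}=\sqrt{(A_++A_-)(A'_++A'_-)}\ge\sqrt{S(z_0)S(z_1)}.
\]
Minimizing over $b$ shows that $\log S$ is midpoint concave. It is continuous, hence concave.

\medskip
\noindent\textbf{Strict decrease.} Let $t\ne0$, and choose $b$ with $I_+(t,b)=I_-(t,b)=:I$. Then $S(t)\le2I$. Evenness of $f$ gives $I_+(-t,-b)=I$ and $S(0)=2I_+(0,0)$.

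By Lemma~\ref{lem:reg}, $f\le f(0)-\delta$ on the two lines $z=\pm t$, where $\delta=c\min(|t|,1)^2$. By the Lipschitz bound, $f(0,u)\ge f(0)-\delta/2$ for $0\le u\le r$, where $r=c'\delta$. The function
\[
J(z,b')=\int_r^\infty u^2f(z,b'+u)\,du
\]
is jointly log-concave by (F1). At both $(t,b)$ and $(-t,-b)$ it is at least $I-\{f(0)-\delta\}r^3/3$. The same bound therefore holds at their midpoint $(0,0)$. Consequently
\[
I_+(0,0)=J(0,0)+\int_0^ru^2f(0,u)\,du\ge I+\delta r^3/6,
\]
and $S(0)-S(t)\ge\delta r^3/3\ge c\min(|t|,1)^8$.\qed

\subsection{Proof of Lemma~\ref{lem:plane}}

By evenness, $g(\theta)=\int_{e_\theta^\top x\ge0}f(\nu+x)\,dx$. Polar coordinates give the formula for $g'$, and Lemma~\ref{lem:reg} gives the Lipschitz bound. Also $g(\theta+\pi)=1-g(\theta)$, so $g'(\theta+\pi)=-g'(\theta)$.

Now let $a\le\min g\le1/2-a$, and first assume that $f$ is continuously differentiable. For fixed $\theta$, use coordinates $(z,u)$ along $e_\theta$ and $e_\theta^\perp$. Rotation preserves the form \eqref{auto}, so Lemmas~\ref{lem:reg} and~\ref{lem:sec} apply in these coordinates. Write $\nu=(t,v)$, and let $\bar u=\int uf(t,u)\,du/f_1(t)$. Since $a\le g\le1-a$, (F4) gives $f_1(t)\ge c$, and so $|\bar u|\le C$. Direct differentiation gives
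\begin{gather*}
g'(\theta)=f_1(t)(\bar u-v),\qquad g''(\theta)=-\int(u-v)^2\,\partial_zf(t,u)\,du,\\
S'(t)=\int(u-\bar u)^2\,\partial_zf(t,u)\,du .
\end{gather*}
Because $(u-v)^2-(u-\bar u)^2=(\bar u-v)(2u-v-\bar u)$, we obtain
\begin{equation}\label{ode}
g''(\theta)\ge-S'(t)-C|g'(\theta)| .
\end{equation}

\medskip
\noindent\textbf{Small $|t|$.} Since $f_1$ is bounded and $\min g\le1/2-a$, we have $|\nu|\ge c$. Since $\int uf(0,u)\,du=0$, we have $|\int uf(t,u)\,du|\le C|t|$. Hence $|g'(\theta)|\ge f_1(t)|v|-C|t|$. So there is a constant $t_0>0$ such that $|g'(\theta)|\ge c$ whenever $|t|\le t_0$.

\medskip
\noindent\textbf{The case $t\ge t_0$.} A density bounded by $H$ has variance at least $1/(12H^2)$. Applied to $f(t,\cdot)/f_1(t)$, this gives $S(t)\ge f_1(t)^3/(12\norm{f}_\infty^2)\ge c$. We also have $S\le C$ and $t\le C$. Both parts of Lemma~\ref{lem:sec} now give
\[
-S'(t)\ge\frac{S(t)}t\log\frac{S(0)}{S(t)}\ge c .
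\]

\medskip
\noindent\textbf{Conclusion.} Let $(\theta_-,\theta_+)$ be the half-circle on which $t=e_\theta^\top\nu>0$. It contains a minimizer $\theta_0$ of $g$. By \eqref{ode} and the two cases above, there are constants $c_3,c_4>0$ such that on this half-circle
\[
|g'(\theta)|\le c_3\quad\Longrightarrow\quad g''(\theta)\ge c_4 .
\]
Starting from $g'(\theta_0)=0$, the function $g'$ thus increases at rate at least $c_4$ until it reaches $c_3$, and it cannot then fall below $c_3$. The same holds for $-g'$ when moving backwards. Therefore
\begin{align*}
g'(\theta)&\ge\min\{c_3,c_4(\theta-\theta_0)\}&&\text{on }[\theta_0,\theta_+],\\
-g'(\theta)&\ge\min\{c_3,c_4(\theta_0-\theta)\}&&\text{on }[\theta_-,\theta_0].
\end{align*}
Shifting the second interval by $\pi$ covers $[\theta_+,\theta_0+\pi]$. Hence $g'(\theta_0+\omega)\ge c\sin\omega$ on $[0,\pi]$.

For general $f$, apply this to $f_\epsilon$ with $a/2$ in place of $a$. The functions $g_\epsilon$ and $g_\epsilon'$ converge uniformly to $g$ and $g'$, so the inequality holds with $\theta_0$ any limit point of their minimizers. Together with $g'(\theta+\pi)=-g'(\theta)$, it shows that $\theta_0$ is the unique minimizer of $g$.\qed

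\subsection{Proof of Lemma~\ref{lem:var}}

For a function $H=H(D)$, Hoeffding's decomposition gives
\begin{equation}\label{hoeff}
\mathrm{Var}\Big\{\frac1{b^2}\sum_{i,i'}H(D_{ii'})\Big\}\le\frac1b\sum_{\ell=0,1}\EE\big\{\EE[H\mid X^{(\ell)}]^2\big\}+\frac{\EE H^2}{b^2}.
\end{equation}
In both claims $H$ depends on two linear functions of $D$. We pass to planar coordinates $x=\nu+U-U'$ as in Section~\ref{sec:p1}, where $U$ and $U'$ are independent with density $\phi$.

For the first claim, put $h=1/b$ and $H=D_j\one\{|\beta^\top D|\le h\}/(2h)$. Choose coordinates with $\beta^\top D=\sigma x_1$ and $D_j=w^\top x$, where $\sigma\in[M^{-1/2},M^{1/2}]$ and $|w|\le M^{1/2}$. By Lemma~\ref{lem:reg}, the function $x_1\mapsto\int w^\top x\,f(x-\nu)\,dx_2$ is $C$-Lipschitz. Hence $|\EE H-\gamma_j(\beta)|\le Ch$. The same lemma gives $\EE H^2\le C/h$. By (F2),
\[
|\EE[H\mid U]|\le\frac Ch\int_{|x_1|\le h/\sigma}|x|\,\phi(\nu+U-x)\,dx\le C(1+|U|),
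\]
and similarly given $U'$. The claim follows from \eqref{hoeff}.

For the second claim, put $H=\one\{\beta^\top D\le0\}-\one\{\beta'^\top D\le0\}$. Then $|H|\le1$, and $H$ is supported on two opposite wedges of angle $\theta=\theta(\beta,\beta')$. Polar coordinates and (F2) give $|\EE[H\mid U]|\le C\theta(1+|U|)$, and similarly given $U'$. Apply \eqref{hoeff} again.\qed

\subsection{Proof of Lemma~\ref{lem:thr}}

Let $v$ be the soft-thresholded vector before rescaling. Each $v_j$ lies between $0$ and $z_j$, and within $2\tau$ of $z_j$. So for every $u\in\RR^p$,
\[
|v_j-u_j|\le|z_j-u_j|+\min(|u_j|,2\tau).
\]
Take $u=\lambda\beta^*$ with $\lambda=\norm{z}_2/\cos\vartheta'\ge\lambda_0$, so that $\norm{z-u}_2=\lambda\sin\vartheta'$. Then
\[
\norm{v-\lambda\beta^*}_2\le\lambda\sin\vartheta'+\lambda\Psi(2\tau/\lambda)\le\lambda y<\lambda .
\]
Every vector in this ball around $\lambda\beta^*$ is nonzero and makes an acute angle with $\beta^*$ whose sine is at most $y$.\qed

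\end{document}
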